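\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title{Edge-connectivity under non-negative Lin--Lu--Yau curvature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Liu and Xia classified the connected graphs of non-negative Lin--Lu--Yau curvature whose edge-connectivity is less than their minimum degree. We give a short proof of the full classification, starting from the definition of the curvature. The curvature hypothesis enters through a single inequality, which is applied to a minimum cut and to the cut obtained from it by moving one vertex.
\end{abstract}
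\maketitle

\section{Introduction and statement of results}

A lower curvature bound is a local condition, and one would like to know how much of the global shape of a space it controls. This paper concerns a case in which the answer is complete. The space is a graph, the local condition is non-negative Lin--Lu--Yau curvature, and the global invariant is the edge-connectivity. Our graphs are simple and locally finite, and they may be infinite.

For a connected graph $G$, the edge-connectivity $k'(G)$ is the least number of edges whose removal disconnects $G$, with $k'(K_1)=0$. Isolating a vertex shows that $k'(G)$ is at most the minimum degree $\delta(G)$. The two numbers agree for finite connected graphs that are vertex-transitive \cite{Mad71}, edge-transitive \cite{Mad71,Wat70} or distance-regular \cite{BrHa05}.

The curvature of Lin, Lu and Yau \cite{LLY11}, a variant of Ollivier's coarse Ricci curvature \cite{Ollivier09}, measures the cost of transporting the neighborhood of one end of an edge to that of the other. Chen, Liu and You \cite{CLY25} proved that $k'(G)=\delta(G)$ if every edge has positive curvature. The two-way infinite path shows that non-negative curvature is not enough, and they asked whether it is enough for finite graphs. Liu and Xia \cite{LX25} settled the question with the following three theorems.

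\begin{theorem}[{\cite[Theorem 1.2]{LX25}}]\label{thm:finite}
Every finite connected graph $G$ of non-negative Lin--Lu--Yau curvature satisfies $k'(G)=\delta(G)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{LX25}}]\label{thm:bound}
Every connected graph $G$ of non-negative Lin--Lu--Yau curvature satisfies $k'(G)\geq\delta(G)-1$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{LX25}}]\label{thm:rigidity}
Let $n\geq1$. The connected graphs $G$ of non-negative Lin--Lu--Yau curvature with $k'(G)=\delta(G)-1=n$ are exactly the members of
\[
\mathcal F_n:=
\begin{cases}
\mathcal G_n, & \text{if } n\notin\{3,4\},\\
\mathcal G_3\cup\{G_3^*\}, & \text{if } n=3,\\
\widetilde{\mathcal G}_4\cup\{G_4^*\}, & \text{if } n=4.
\end{cases}
\]
\end{theorem}

Theorem \ref{thm:rigidity} is the main result of \cite{LX25}, and its graphs are described in Subsection \ref{subsection:graphs}. To our knowledge, the original proof is the only one so far. We give a simpler proof of all three theorems, including both directions of Theorem \ref{thm:rigidity}. It quotes no result beyond the existence of the limit that defines the curvature.

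Several related questions have been studied. For non-negative Bakry--\'Emery curvature, the counterpart of Theorem \ref{thm:bound} is due to Chen, Koolen and Liu \cite{CKL26}, and those of Theorems \ref{thm:finite} and \ref{thm:rigidity} to Chen, Liu and Yang \cite{CLYang26}. Xia \cite{Xia26} treated uniform linear hypergraphs. Zhou and Zhang \cite{ZZ26} related the edge-connectivity to the curvature of pairs of vertices at distance three.

\subsection{The graphs in Theorem \ref{thm:rigidity}}\label{subsection:graphs}

For disjoint sets $S,T\subset V(G)$, let $E(S,T)$ be the set of edges joining them, and let $G[S,T]$ be the bipartite graph on $S\cup T$ with these edges. We write $kH$ for the disjoint union of $k$ copies of $H$, and $ST_{1,1}$ for the path on four vertices. A \emph{layering} of $G$ is a partition $V(G)=\sqcup_{i\in\mathbb Z}V_i$ into cliques, called \emph{layers}, such that $E(V_i,V_j)=\emptyset$ whenever $|i-j|>1$.

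\begin{definition}[\cite{LX25}]\label{def:graphs}
Each item below asks for a layering that satisfies the stated conditions for all $i$.
\begin{itemize}
\item[(i)] $G\in\mathcal G_n$ if $|V_i|\in\{1,n\}$ and $G[V_i,V_{i+1}]\in\{K_{1,n},nK_{1,1}\}$.
\item[(ii)] $G=G_3^*$ if $G$ is $4$-regular, $|V_i|=2$ and $G[V_i,V_{i+1}]=ST_{1,1}$.
\item[(iii)] $G=G_4^*$ if $G$ is $5$-regular, $|V_i|=4$ and the edges in $E(V_i,V_{i+1})$ form a $2K_{1,2}$ with three vertices in each of the two layers.
\item[(iv)] $G\in\widetilde{\mathcal G}_4$ if $|V_i|\in\{1,2,4\}$, $G[V_i,V_{i+1}]\in\{K_{1,4},4K_{1,1},K_{2,2},2K_{1,2}\}$ and $(|V_{i-1}|,|V_i|,|V_{i+1}|)\neq(4,2,4)$.
\end{itemize}
\end{definition}

In (ii), the vertices of a layer have $2,1$ neighbors in the preceding layer, and hence $1,2$ in the following one. In (iii), these numbers are $2,1,1,0$ and $0,1,1,2$. They determine the edges in both cases. In particular, $G_3^*$ is the graph on $\mathbb Z$ that joins integers differing by $1$ or $2$. Note also that $\mathcal G_4\subset\widetilde{\mathcal G}_4$.

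\subsection{Strategy of the proof}

To each vertex $v$ on the boundary of a cut we attach a number $\eta(v)$. It is the proportion of edges at $v$ that cross the cut, minus the proportion that lead away from the boundary. Non-negative curvature gives
\[
\eta(x)+\eta(y)\geq0\quad\text{for every edge $xy$ of every cut.}
\]
If the cut has fewer than $\delta(G)$ edges, then counting gives
\[
\eta(x)+\eta(x')\leq0\quad\text{for distinct boundary vertices $x,x'$ on the same side.}
\]
On the ends of two disjoint cut edges, both inequalities must be equalities. This describes the boundary of a minimum cut. We then move one vertex across the cut and use the first inequality again. The outcome is that every minimum cut can be pushed past a clique to another minimum cut, and these cliques are the layers.

We keep several ideas from \cite{LX25}: the use of two disjoint cut edges, the treatment of a cut that is a star, and the layer-by-layer reconstruction. The structural conclusions of Lemmas \ref{lemma:tight}, \ref{lemma:move} and \ref{lemma:exceptional} also have counterparts there. Testing curvature on the distance from a set is a standard device, see \cite{MW19,HM25}. It is used in \cite{LX25} for stars and for one degree bound in $G_4^*$, and in \cite{ZZ26} for non-adjacent vertices on opposite sides of a minimum cut.

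The simplification comes from writing the estimate as a sum of two vertex terms and from applying it to cuts that need not be minimum. This replaces the analysis of optimal transport plans in \cite[Theorem 4.1]{LX25} and the three further transport computations in \cite[Lemma 5.2]{LX25}. We also sort cuts only by the size of one side of the boundary. This makes the classification of extremal graphs in \cite[Theorem 1.11]{LX25} unnecessary, and one induction then produces all the families.

Section \ref{section:preliminaries} fixes the notation. The counting inequality is proved in Section \ref{section:counting}, and the curvature inequality and its consequences in Section \ref{section:curvature}. Section \ref{section:proofs} proves the three theorems. The transport plans needed for the converse are given in Appendix \ref{appendix}.

\section{Preliminaries}\label{section:preliminaries}

Let $G$ be a connected graph. We write $d(u,v)$ for the graph distance, $d_v$ for the degree of $v$, and $B_1(v)$ for the set consisting of $v$ and its neighbors.

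\begin{definition}[Wasserstein distance]
A \emph{transport plan} between finitely supported probability measures $\mu,\nu$ on $V(G)$ is a function $\pi\geq0$ on $V(G)\times V(G)$ with marginals $\mu$ and $\nu$. Its \emph{cost} is $\sum_{u,v}\pi(u,v)d(u,v)$, and $W(\mu,\nu)$ is the least cost of such a plan.
\end{definition}

If $f$ is $1$-Lipschitz, then summing $d(u,v)\geq f(v)-f(u)$ against a plan gives
\begin{equation}\label{eq:dual}
W(\mu,\nu)\geq\sum_v f(v)\nu(v)-\sum_v f(v)\mu(v).
\end{equation}

\begin{definition}[Lin--Lu--Yau curvature \cite{LLY11}]
For $\rho\in[0,1]$, let $\mu_x^\rho$ give mass $\rho$ to $x$ and mass $(1-\rho)/d_x$ to each neighbor of $x$. The curvature of an edge $xy$ is
\[
\kappa_{LLY}(x,y)=\lim_{\rho\to1^-}\frac{1-W(\mu_x^\rho,\mu_y^\rho)}{1-\rho}.
\]
We say that $G$ has \emph{non-negative curvature} if $\kappa_{LLY}\geq0$ on every edge.
\end{definition}

A \emph{cut} is an ordered partition $(X,Y)$ of $V(G)$ into non-empty sets such that the set $E(X,Y)$ of \emph{cut edges} is finite. It is a \emph{min-cut} if $|E(X,Y)|$ takes its least possible value $k'(G)$. The \emph{boundaries} $A\subset X$ and $B\subset Y$ consist of the ends of the cut edges. For $v\in A\cup B$, let $c_v$ be the number of cut edges at $v$, let $o_v$ be the number of neighbors of $v$ outside $A\cup B$, and put
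\[
\eta(v):=\frac{c_v-o_v}{d_v}.
\]
We call $v$ a \emph{leaf} if $c_v=1$. All these notions are symmetric in $X$ and $Y$.

\section{A counting inequality and its equality case}\label{section:counting}

Consider a cut with $n<\delta(G)$ edges. Call a vertex of $A$ (resp., $B$) \emph{full} if it has degree $n+1$ and is adjacent to all other vertices of $A$ (resp., $B$). For $x\in A$ we have $o_x\geq d_x-c_x-(|A|-1)$ and $d_x\geq n+1$. Hence
\begin{equation}\label{eq:full}
\eta(x)\leq\frac{2c_x+|A|-1}{n+1}-1,\quad\text{with equality exactly when $x$ is full.}
\end{equation}

\begin{lemma}\label{lemma:counting}
Any distinct $x,x'\in A$ satisfy $\eta(x)+\eta(x')\leq0$. If equality holds, then $x$ and $x'$ are full and all other vertices of $A$ are leaves.
\end{lemma}

\begin{proof}
Counting the cut edges by their ends in $A$ gives $c_x+c_{x'}+|A|-2\leq n$, with equality only if the other vertices of $A$ are leaves. By \eqref{eq:full},
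\[
\eta(x)+\eta(x')\leq\frac{2(c_x+c_{x'}+|A|-1)}{n+1}-2\leq0.\qedhere
\]
\end{proof}

\section{Lin--Lu--Yau curvature across a cut}\label{section:curvature}

\begin{lemma}\label{lemma:cut}
Every cut edge $xy$ of every cut satisfies $\kappa_{LLY}(x,y)\leq\eta(x)+\eta(y)$.
\end{lemma}

\begin{proof}
Let $x\in A$ and $y\in B$. The function $f$ with values $0,1,2,3$ on $X\setminus A$, $A$, $B$, $Y\setminus B$, respectively, is $1$-Lipschitz. Its mean is $1+(1-\rho)\eta(x)$ under $\mu_x^\rho$ and $2-(1-\rho)\eta(y)$ under $\mu_y^\rho$. So \eqref{eq:dual} gives $1-W(\mu_x^\rho,\mu_y^\rho)\leq(1-\rho)(\eta(x)+\eta(y))$.
\end{proof}

In the remaining lemmas of Sections \ref{section:curvature} and \ref{section:proofs}, we assume that
\begin{equation}\label{eq:standing}
\text{$G$ has non-negative curvature,\quad $n:=k'(G)<\delta(G)$,\quad and $(X,Y)$ is a min-cut.}
\end{equation}

\begin{lemma}\label{lemma:tight}
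We have $\delta(G)=n+1$, and the following hold.
\begin{itemize}
\item[(1)] Each of $A$ and $B$ is either a single vertex of degree $2n$, or a clique of at least two vertices, all of degree $n+1$.
\item[(2)] If $xy$ and $x'y'$ are disjoint cut edges, then $\eta(x)+\eta(y)=0$ and $c_x+c_y=c_{x'}+c_{y'}$, and all vertices of $(A\cup B)\setminus\{x,y,x',y'\}$ are leaves.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with (2). Let $x,x'\in A$. The sum $\eta(x)+\eta(y)+\eta(x')+\eta(y')$ is non-negative by Lemma \ref{lemma:cut} and non-positive by Lemma \ref{lemma:counting}. So $\eta$ sums to zero on each of the two edges, and equality holds in Lemma \ref{lemma:counting} on both sides. Thus the four vertices are full and the others are leaves. By \eqref{eq:full}, the identity $\eta(x)+\eta(y)=\eta(x')+\eta(y')$ now reads $c_x+c_y=c_{x'}+c_{y'}$.

For (1), suppose first that $|A|,|B|\geq2$. Then every $x\in A$ lies on one of two disjoint cut edges. Otherwise each cut edge at $x$ would share its end in $B$ with each cut edge not at $x$, forcing $|B|=1$. The same holds for $B$, so all boundary vertices are full by the previous paragraph.

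By symmetry, it remains to consider $A=\{x\}$. Then $c_x=n$ and $B$ consists of $n$ leaves. Moving $x$ to $Y$ gives a cut with $o_x=d_x-n>0$ edges, so $o_x\geq n$ and $\eta(x)\leq0$. For $y\in B$, \eqref{eq:full} gives $\eta(y)\leq0$. By Lemma \ref{lemma:cut} both are equalities, so $d_x=2n$ and every $y\in B$ is full. This proves (1), as $n+1=2n$ when $|B|=1$.

In both cases we found a full vertex, so $\delta(G)=n+1$.
\end{proof}

\begin{lemma}\label{lemma:move}
Let $xy$ and $zq$ be disjoint cut edges with $y,q\in B$. Suppose that every neighbor of $q$ in $A\setminus\{x\}$ is a leaf. Then $y$ and $q$ have at least $c_q-1$ common neighbors in $Y\setminus B$.
\end{lemma}

\begin{proof}
Let $s$ be the number of these common neighbors. By Lemma \ref{lemma:tight}, $A$ and $B$ are cliques, $d_x=d_y$ and $(c_x-o_x)+(c_y-o_y)=0$. We follow this sum when $q$ is moved to $X$.

At $y$, the edge $yq$ enters the cut and the $s$ common neighbors enter the boundary. So $c_y-o_y$ rises by $1+s$. At $x$, each of the $c_q$ neighbors $u$ of $q$ in $A$ lowers $c_x-o_x$ by one. Indeed, if $u=x$, then the edge $xq$ drops out of the cut. If $u\neq x$, then $u$ is a neighbor of $x$ that drops out of the boundary. There are no other changes, so the sum becomes $1+s-c_q$. It is non-negative by Lemma \ref{lemma:cut}, applied to the edge $xy$ of the new cut.
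\end{proof}

\section{Proofs of the main results}\label{section:proofs}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
If $k'(G)<\delta(G)$, then $\delta(G)=k'(G)+1$ by Lemma \ref{lemma:tight}.
\end{proof}

We continue to assume \eqref{eq:standing}, and first determine the possible sizes of a boundary.

\begin{lemma}\label{lemma:exceptional}
Suppose that $|B|\notin\{1,2,n\}$. Then $n=4$, $|A|=|B|=3$ and the cut edges form a $2K_{1,2}$. Moreover, some $w\in Y\setminus B$ has degree $5$ and is adjacent to all of $B$.
\end{lemma}

\begin{proof}
Since $2<|B|<n$, some $q\in B$ has $c_q\geq2$, and in particular $|A|\geq2$. By Lemma \ref{lemma:tight}(2), no two cut edges avoiding $q$ are disjoint. As $|B\setminus\{q\}|\geq2$, these edges all have the same end $p\in A$. Hence every $y\in B\setminus\{q\}$ is a leaf attached to $p$, and every $z\in A\setminus\{p\}$ is a leaf attached to $q$. The edges $py$ and $zq$ are disjoint, so $c_p=c_q$.

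The vertex $q$ has $c_q+|B|-1=n$ neighbors in $A\cup B$, and therefore exactly one neighbor $w$ in $Y\setminus B$. Lemma \ref{lemma:move}, applied to $py$ and $zq$, shows that $c_q=2$ and that $w$ is adjacent to every $y\in B\setminus\{q\}$. Now $2\leq|B|-1\leq c_p=2$, so $|B|=3$ and $p$ is not adjacent to $q$. Thus the cut edges form a $2K_{1,2}$, with $|A|=3$ and $n=4$.

Finally, move $q$ to $X$. The new boundaries are $\{p,q\}$ and $(B\setminus\{q\})\cup\{w\}$. For the edge $qw$ of this cut, Lemma \ref{lemma:cut} gives
\[
0\leq\frac{3-2}{5}+\frac{1-(d_w-3)}{d_w}=\frac4{d_w}-\frac45.
\]
Hence $d_w\leq5=\delta(G)$.
\end{proof}

Call the min-cut \emph{exceptional} if $n=4$ and $|A|=|B|=3$, and \emph{ordinary} otherwise. Applying Lemma \ref{lemma:exceptional} to $(X,Y)$ and to $(Y,X)$, we see that an ordinary min-cut has $|A|,|B|\in\{1,2,n\}$. So the size of either boundary determines the type. Define the clique
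\[
L=L(X,Y):=
\begin{cases}
B, & \text{if $(X,Y)$ is ordinary},\\
B\cup\{w\}, & \text{if $(X,Y)$ is exceptional}.
\end{cases}
\]

\begin{lemma}\label{lemma:shift}
The pair $(X\cup L,Y\setminus L)$ is a min-cut of the same type as $(X,Y)$. Its boundary in $X\cup L$ is a subset of $L$ of size $|B|$.
\end{lemma}

\begin{proof}
The set $L$ is a single vertex of degree $2n$, or a clique of $2$ or $n$ vertices of degree $n+1$. In the latter case $|L|(n+2-|L|)=2n$, so exactly $2n$ edges leave $L$ in every case. As $B\subset L$, these include all $n$ edges of $E(X,Y)$. The other $n$ go to $Y\setminus L$ and are precisely the edges of the new cut, which is therefore a min-cut.

In the ordinary case, each $y\in L$ has $c_y+|B|-1\leq n<d_y$ neighbors in $X\cup L$, so it lies on the new boundary. In the exceptional case, the vertices of $L$ have $5,4,4,3$ neighbors in $X\cup L$, so exactly three of them do. The new boundary thus has size $|B|$, and the type is unchanged.
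\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
If $k'(G)<\delta(G)$, then a min-cut with $|Y|$ smallest contradicts Lemma \ref{lemma:shift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Suppose that $G$ has non-negative curvature and $k'(G)=\delta(G)-1=n$. Choose a min-cut $(X_0,Y_0)$. Apply Lemma \ref{lemma:shift} repeatedly, starting from $(X_0,Y_0)$ to obtain cliques $V_1,V_2,\dots$, and starting from $(Y_0,X_0)$ to obtain cliques $V_0,V_{-1},\dots$. This gives min-cuts $(X_i,Y_i)$, $i\in\mathbb Z$, all of the same type, with $X_i=X_{i-1}\sqcup V_i$ and with boundaries $A_i\subset V_i$ and $B_i\subset V_{i+1}$.

An edge leaving $V_i$ belongs to the cut with index $i-1$ or $i$, so it ends in $V_{i-1}$ or $V_{i+1}$. Since $G$ is connected, the sets $V_i$ form a layering, and $E(V_i,V_{i+1})=E(X_i,Y_i)$. If the cuts are exceptional, then $G=G_4^*$ by Lemmas \ref{lemma:tight}(1) and \ref{lemma:exceptional}.

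Suppose that they are ordinary. Then $A_i=V_i$ and $B_i=V_{i+1}$, so $|V_i|\in\{1,2,n\}$ and $G[V_i,V_{i+1}]$ has $n$ edges and no isolated vertices. If both of its sides have size $1$ or $n$, it is $K_{1,n}$ or $nK_{1,1}$. Hence $G\in\mathcal G_n\subset\mathcal F_n$, unless $n\geq3$ and some layer $V_i=\{y,q\}$ has size $2$. A layer next to such a $V_i$ receives $n\geq3$ edges from it, so it is not a single vertex. Up to reversing the order of the layers, two cases remain.

\textbf{Case 1:} $|V_{i-1}|=2$. Then $n=3$ and $G[V_{i-1},V_i]=ST_{1,1}$, or $n=4$ and $G[V_{i-1},V_i]=K_{2,2}$.

\textbf{Case 2:} $|V_{i-1}|=n$. All vertices of $V_{i-1}$ are leaves of the cut $(X_{i-1},Y_{i-1})$. Lemma \ref{lemma:tight}(2) gives $c_y=c_q=n/2$, so $n\geq4$. By Lemma \ref{lemma:move}, $y$ and $q$ have a common neighbor in $V_{i+1}$. Hence $|V_{i+1}|<n$, and so $|V_{i+1}|\leq2$. It follows that
\[
4\leq n=|E(V_i,V_{i+1})|\leq2|V_{i+1}|\leq4.
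\]
Thus $n=4$, $G[V_{i-1},V_i]=2K_{1,2}$ and $|V_{i+1}|=2$. In particular, the sizes $(4,2,4)$ do not occur.

If $n=4$, the two cases show that $G\in\widetilde{\mathcal G}_4$. Otherwise $n=3$ and only Case 1 occurs. Then all layers have size $2$, and $G$ is $4$-regular by Lemma \ref{lemma:tight}(1), so $G=G_3^*$.

Conversely, let $G\in\mathcal F_n$. Appendix \ref{appendix} shows that $\delta(G)=n+1$ and that $G$ has non-negative curvature. Removing the $n$ edges between two consecutive layers disconnects $G$, so $k'(G)=n$ by Theorem \ref{thm:bound}.
\end{proof}

\appendix
\section{The curvature of the graphs in Theorem \ref{thm:rigidity}}\label{appendix}

Let $G\in\mathcal F_n$. The graphs $G_3^*$ and $G_4^*$ are $(n+1)$-regular. In the other graphs, a vertex of $V_i$ has $n/|V_i|$ neighbors in each of $V_{i-1}$ and $V_{i+1}$. Its degree is therefore $2n$ if $|V_i|=1$, and $n+1$ otherwise. Two consecutive layers are single vertices only when $n=1$, so $\delta(G)=n+1$.

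Fix an edge $xy$ and put $\rho=1/(n+2)$. It suffices to find a plan from $\mu_x^\rho$ to $\mu_y^\rho$ of cost at most $1$. Indeed, its convex combinations with the point mass at $(x,y)$ give the same bound for all larger $\rho$, whence $\kappa_{LLY}(x,y)\geq0$.

We multiply all masses by $n+2$, so that a cost of $n+2$ is allowed. For a vertex $v$ of degree $n+1$, the measure now has one unit on each vertex of $B_1(v)$. Except in Case 3, both $x$ and $y$ have this degree, and our plan is a bijection $B_1(x)\to B_1(y)$. No unit has to travel farther than $3$.

\textbf{Case 1:} $G=G_3^*$. The translation $u\mapsto u+y-x$ of $\mathbb Z$ costs $5$.

\textbf{Case 2:} $G\notin\{G_3^*,G_4^*\}$ and $x,y$ lie in the same layer. The two balls meet each layer in equally many vertices. Since layers are cliques, a bijection that preserves them costs at most $n+2$.

\textbf{Case 3:} $xy$ lies in a $K_{1,n}$ between two layers, say $V_i=\{x\}$ and $y\in V_{i+1}$. Each neighbor of $x$ carries mass $(n+1)/(2n)\leq1$. Leave the mass on $V_i\cup V_{i+1}$ in place. From $V_{i-1}$, send one unit to the neighbor of $y$ in $V_{i+2}$, and use the remaining $(n-1)/2$ to fill up $V_{i+1}$. The cost is $3+2\cdot\frac{n-1}{2}=n+2$.

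\textbf{Case 4:} $xy$ lies in an $nK_{1,1}$ between two layers, with $n\geq2$. Fix $x$ and $y$, and move the other vertices in the layer of $x$ along the matching. One vertex remains, so the cost is at most $(n-1)+3$.

\textbf{Case 5:} $xy$ lies in a $K_{2,2}$ between two layers, or within a layer of $G_4^*$. Then $n=4$ and $xy$ belongs to a $K_4$, whose vertices we fix. Two vertices remain, so the cost is at most $3+3$.

\textbf{Case 6:} $xy$ lies in a $2K_{1,2}$ between two layers. Then $n=4$. The star containing $xy$ spans a triangle in $G$, whose vertices we fix. Let the other star have center $q$ and leaves $z,z'$. Name the ends of $xy$ so that $q$ is in the layer of $y$, and $z,z'$ are in the layer of $x$.

The vertices $y$ and $q$ have a common neighbor $w$ outside the two stars. In $G_4^*$, it is the fourth vertex of their layer. For $G\in\widetilde{\mathcal G}_4$, their layer is $\{y,q\}$, and it is joined to the layer on its other side by a $K_{2,2}$, because $(4,2,4)$ is excluded. Send $z$ to $q$ and $z'$ to $w$. One vertex remains, so the cost is at most $1+2+3$.

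By Definition \ref{def:graphs}, these cases cover every edge, and $G$ has non-negative curvature.

\end{document}
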